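\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,tikz-cd}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\SM}{\mathbf{SM}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\sH}{s^{\mathrm{H}}}
\newcommand{\scr}{s^{\mathrm{cr}}}
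\newcommand{\iEnd}{\underline{\mathrm{End}}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\LocReal}{LocReal}

\title{Period loops and Selmer schemes via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corwin and Dan-Cohen proved that, for any hyperbolic curve over a number field, the localization-realization map of Chabauty--Kim theory is given by evaluating cocycles at a $p$-adic point of a unipotent motivic Galois group. We give a short proof of their theorem.

The point in question compares two splittings of the weight filtration. We obtain one by solving a system of linear equations, and the other from the generalized eigenspaces of Frobenius. Each splitting turns the coordinate ring of a torsor into a connected graded algebra, and so singles out a point of the torsor. The theorem follows on comparing these two points.
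\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Period points in the mixed Tate case}

Kim's method \cite{Kim} bounds the integral points of a hyperbolic curve by means of a map from a global Selmer scheme to a local one. For the thrice-punctured line this map has a concrete description, going back to Dan-Cohen--Wewers \cite{DW}. The global Selmer scheme is a space of $\GG_m$-equivariant cocycles on the unipotent mixed Tate Galois group, and the map evaluates a cocycle at the $p$-adic period point of Chatzistamatiou--\"Unver \cite{CU}. See \cite{Bro,Lud,LL,CDL} for developments and computations.

\subsection{General hyperbolic curves}\label{ss:setup}

Corwin and Dan-Cohen \cite{CDC} extended this description to all hyperbolic curves, in the following setting. Let $S$ be a finite set of finite places of a number field $K$, and let $\pf\notin S$ be a place above $p$. Let $\Xc$ be the complement of an \'etale divisor in a smooth proper curve over $\Oc_{K,S}$, equipped with an integral base point. Its generic fiber $X$ is assumed hyperbolic, with generalized Jacobian $J$.

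Let $\Tc=\SM_{K,S}(\Q,J)$ be the category of motivic structures recalled in \ref{ss:example}, and let $\Pi$ be a finite-type quotient in $\Tc$ of the unipotent fundamental group of $X$. The Chabauty--Kim diagram is
\begin{equation}\label{eq:CK}
\begin{tikzcd}
\Xc(\Oc_{K,S}) \ar[r] \ar[d,"\kappa"'] & \Xc(\Oc_\pf) \ar[d] \ar[dr,"\int_\pf"] & \\
H^1(\Tc;\Pi)_{\Qp} \ar[r,"\loc"'] & H^1_f(K_\pf;\Pi_p) \ar[r,"\log_{\mathrm{BK}}"'] & \Res_{K_\pf/\Qp}(F^0\backslash\Pi_{\dR})_{K_\pf}.
\end{tikzcd}
\end{equation}
Its bottom row is the \emph{localization-realization map} $\LocReal$, whose definition we spell out in \ref{ss:locreal}. Let $G$ be the Tannakian group of $\Tc$ at the de Rham fiber functor, an affine group scheme over $K$. Let $U\subseteq G$ be the subgroup acting trivially on weight-graded pieces.

\begin{maintheorem}[{Corwin--Dan-Cohen \cite[\S\S1.4, 8.4]{CDC}}]
The weight filtration on the de Rham fiber functor has a splitting over $K$ that respects the Hodge filtration. Any such splitting determines a decomposition $G=U\rtimes\GG_{\mathrm H}$, a period loop $\uu_\pf\in U(K_\pf)$, and an isomorphism of functors on $K$-algebras
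\[
H^1(\Tc;\Pi)_K\xrightarrow{\ \sim\ } Z^1(U;\Pi_{\dR})^{\GG_{\mathrm H}},\qquad P\longmapsto c_P .
\]
Under this isomorphism and the adjunction defining Weil restriction, $\LocReal$ corresponds to
\[
\ev_{\uu_\pf}\colon Z^1(U;\Pi_{\dR})^{\GG_{\mathrm H}}_{K_\pf}\longrightarrow (F^0\backslash\Pi_{\dR})_{K_\pf},\qquad c\longmapsto F^0\cdot c(\uu_\pf).
\]
\end{maintheorem}

We also prove the axiomatic form of the theorem \cite[\S6]{CDC}, in both its left- and right-handed versions (Theorem \ref{thm:abstract}). For this we need neither the semisimplicity of pure objects nor the finiteness condition on the group that are assumed there.

From \cite{CDC} we take the objects that the statement is about, namely the category, the fundamental group and diagram \eqref{eq:CK}. The proof uses no result of that paper. It applies to any prounipotent group of negative weights in any category of the kind described in \ref{ss:example}.

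\subsection{Outline of the proof and earlier work}

The plan is that of Corwin and Dan-Cohen. One constructs a Hodge splitting and a Frobenius splitting of the weight filtration, defines the period loop as their ratio, and compares the points that they determine on a torsor. We replace the proofs of the three steps on which this plan rests.

\subsubsection{The Hodge path}
In \cite[\S4]{CDC} a cocharacter is lifted through a maximal torus when $G$ is algebraic. The general case then requires an inverse limit of schemes and an adaptation of Ziegler's $\varprojlim^1$ argument \cite{Zie}. A related construction of tensor splittings is given by Hain--Matsumoto \cite[Appendix B]{HM}.

We look instead for the derivative of the cocharacter. The conditions on it are linear equations, so questions of rationality do not arise and it suffices to solve finitely many at a time. Describing a splitting by its degree operator is standard in Hodge theory. For a single mixed Hodge structure, lifting that operator to $F^0W_0\End$ is the first step in Sabbah--Schnell's account of Deligne's splitting \cite[\S9.2]{SS}. What we add is that any finite set of functoriality and Leibniz conditions cuts out an object of $\Tc$, inside which the lift can be made.

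\subsubsection{The crystalline path}
In \cite[\S5]{CDC} the splittings are made into a bitorsor in $\Tc$ using groupoids, $U^{\mathrm{ab}}$ is expressed through Ext groups, and Besser's argument \cite{Bes} is applied. We use the primary decomposition of Frobenius. This idea is not new: see \cite{CU} and \cite[\S2.3.3]{CDL} for mixed Tate motives, and \cite[4.3.6]{Lit} and \cite[\S2]{BL} for its use with more general weights.

\subsubsection{Torsors over a ring}
The treatment in \cite[\S6, Appendix B]{CDC} involves the cohomology of reductive groups over rings, a cocycle theorem of Corwin (cf.\ \cite[Appendix A]{Cor}), and a reconstruction theorem for Adams stacks that serves to base-change the Hodge filtration.

We regard the coordinate ring $\Bc$ of a torsor over $R$ as an $R$-algebra in $\Ind\Tc$, following Deligne \cite[\S5]{Del89} and L\"udtke \cite[\S2]{Lud}. Its realizations then carry a Hodge filtration and a Frobenius from the start, and everything follows from the equality $W_0\Bc=R$ (Lemma \ref{lem:connected}). The principle that a lift of the weight cocharacter picks out one cocycle in each class is found in Hain \cite[\S4.2]{Hai} and in \cite{DW,Bro,Cor}.

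\subsection{Notation and conventions}

Fields have characteristic $0$, algebras are commutative, and Tannakian categories are small. Torsors are right torsors for the fpqc topology. For points $x,y$ of a torsor, $x^{-1}y$ is the group element carrying $x$ to $y$.

Suppose $U\rtimes\GG$ acts on a group scheme $\pi$. Then $Z^1(U;\pi)^{\GG}(R)$ denotes the set of morphisms of $R$-schemes $c\colon U_R\to\pi_R$ satisfying
\[
c(uu')=c(u)\cdot u(c(u')),\qquad c(huh^{-1})=h(c(u))
\]
for all points $u,u'$ of $U$ and $h$ of $\GG$ with values in $R$-algebras.

\section{Strictly Filtered Tannakian Categories}\label{sec:axioms}

\subsection{Weights}\label{ss:weights}

Throughout, $\Tc$ is a \emph{strictly filtered} Tannakian category over a field $k$. This means that its objects carry functorial finite increasing filtrations $W$, that each functor $W_n$ is exact, that $\one$ has weight $0$, and that
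\[
W_n(M\otimes N)=\sum_{a+b=n}W_aM\otimes W_bN .
\]
Then $\gr=\bigoplus_n\gr_n$, with $\gr_n=W_n/W_{n-1}$, is an exact tensor functor $\Tc\to\Tc$. So if $\om$ is a fiber functor over a field $k'\supseteq k$, then so is $\om^{\gr}=\om\circ\gr$. We write $W_n\om(M)=\om(W_nM)$.

\begin{definition}\label{def:hodge}
A \emph{Hodge filtration} on $\om$ is a decreasing filtration by exact subfunctors $F^i\om$ that makes $\om$ a tensor functor to finitely filtered $k'$-vector spaces.
\end{definition}

Exactness says that subobjects and quotients carry the induced filtrations. A Hodge filtration on $\om$ gives one on $\om^{\gr}$ by composition.

\begin{definition}\label{def:frob}
Let $k_0\supseteq k$ be a field with a $k$-automorphism $\sigma$ of finite order $d$, and let $\om_0$ be a fiber functor over $k_0$. A \emph{Frobenius structure} on $\om_0$ is a $\sigma$-semilinear tensor automorphism $\ph$ with the following property: for $m\ne n$ and all $M,N\in\Tc$, the linear map $\Phi=\ph^d$ has no common eigenvalue in $\overline{k_0}$ on $\om_0(\gr_mM)$ and $\om_0(\gr_nN)$.
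\end{definition}

The Hodge-filtered and Frobenius-equivariant fiber functors of \cite[\S2]{CDC} satisfy these definitions.

\subsection{Splittings}\label{ss:splittings}

A \emph{splitting} of $\om$ is a functorial grading $\om(M)=\bigoplus_n\om(M)_n$ such that
\[
W_n\om(M)=\bigoplus_{m\le n}\om(M)_m,\qquad \om(M)_a\otimes\om(N)_b\subseteq\om(M\otimes N)_{a+b}.
\]
Equivalently, it is a tensor isomorphism $s\colon\om^{\gr}\to\om$ whose restriction to each $\om(\gr_nM)$ is a section of $\om(W_nM)\to\om(\gr_nM)$.

The points of $G=\underline{\mathrm{Aut}}^\otimes(\om)$ preserve $W$. Let $U\subseteq G$ be the subgroup on which $\gr g=1$, and let $\GG_s\subseteq G$ be the subgroup preserving the grading given by $s$. The homomorphism $g\mapsto s\circ\gr g\circ s^{-1}$ retracts $G$ onto $\GG_s$ and has kernel $U$. Hence
\begin{equation}\label{eq:semidirect}
G=U\rtimes\GG_s .
\end{equation}
The grading defines a cocharacter $\GG_m\to\GG_s$. If $t$ is a second splitting, then $ts^{-1}\in U(k')$.

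All of these structures extend to $\Ind\Tc$ by passing to colimits. Exact functors remain exact, and $\om$ remains faithful.

\subsection{Example: motivic structures}\label{ss:example}

A pre-motivic structure $M$ over $K$ \cite[III.2.1]{FPR} consists of Betti, de Rham and $\ell$-adic realizations, comparison isomorphisms, and a weight filtration that makes the Betti realizations mixed Hodge structures. The comparisons include a filtered isomorphism $M_{\dR}\otimes_KK_\pf\simeq D_{\dR}(M_p)$. These objects form a Tannakian category over $\Q$.

Let $K_0$ be the maximal unramified subfield of $K_\pf$, of degree $d$ over $\Qp$. Consider any Tannakian subcategory $\Tc$ whose objects satisfy:
\begin{itemize}
\item[($*$)] $M_p$ is crystalline at $\pf$, and the eigenvalues of $\ph^d$ on $D_{\cris}(\gr_nM_p)$ are $p^d$-Weil numbers of weight $n$.
\end{itemize}
Morphisms of mixed Hodge structures are strict for $W$ and $F$ \cite[2.3.5]{Del71}. Hence $\Tc$ is strictly filtered, and $F$ is a Hodge filtration on the fiber functor $\om_{\dR}\colon M\mapsto M_{\dR}$ over $K$.

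On crystalline representations, $D_{\cris}$ is an exact tensor functor, $D_{\cris}\otimes_{K_0}K_\pf=D_{\dR}$, and each $F^iD_{\dR}$ is exact \cite{Fon}. So $\om_0(M)=D_{\cris}(M_p)$ is a fiber functor over $K_0$, it has a Frobenius structure by ($*$), and
\[
\om_0\otimes_{K_0}K_\pf=\om_{\dR}\otimes_KK_\pf .
\]

The category $\SM_{K,S}(\Q)$ of \cite[\S3]{CDC} is the Tannakian subcategory of structures of geometric origin that have good reduction, with the expected Frobenius weights, outside $S$. Its subcategory $\SM_{K,S}(\Q,J)$ consists of the $M$ for which $\gr M$ lies in the Tannakian category generated by $h_1(J)$. Both satisfy ($*$) by definition.

\section{Construction of the Hodge Path}

Let $\om$ be a fiber functor over $k'$ with a Hodge filtration. A \emph{Hodge path} is a splitting $s$ for which every $F^i\om(M)$ is a graded subspace. Since $F^i\om(\gr_nM)$ is the image of $F^i\om(M)\cap W_n\om(M)$, it is equivalent to ask that $s$ carry $F^i\om^{\gr}$ onto $F^i\om$. Let $F^0U\subseteq U$ be the subgroup preserving $F$.

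\begin{theorem}\label{thm:hodge}
A Hodge path exists over $k'$. The Hodge paths form a trivial torsor under $F^0U$.
\end{theorem}

\begin{proof}
Given one Hodge path $s$, the map $t\mapsto ts^{-1}$ identifies the Hodge paths with $F^0U$. So only existence is at issue. We look for endomorphisms $Y_M$ of $\om(M)$, one for each $M\in\Tc$, such that
\begin{enumerate}
\item[(a)] $Y_M$ preserves $W$ and $F$, and acts on $\om(\gr_nM)$ as multiplication by $n$;
\item[(b)] $\om(f)Y_M=Y_N\om(f)$ for all $f\colon M\to N$, and $Y_{M\otimes N}=Y_M\otimes1+1\otimes Y_N$ for all $M,N$.
\end{enumerate}

Such a family gives a Hodge path. Indeed, (a) implies $\prod_n(Y_M-n)=0$, where $n$ runs over the weights of $M$. So $Y_M$ is diagonalizable, its eigenspaces split $W$, and each $F^i\om(M)$ is the sum of its intersections with them. By (b), the grading by eigenspaces is functorial and compatible with tensor products.

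Conditions (a) and (b) are inhomogeneous linear equations in the matrix entries of the $Y_M$, each involving finitely many unknowns. Such a system is solvable if all its finite subsystems are. To see this, write the equations as $\lambda=0$, with $\lambda$ in the vector space having as basis the unknowns and the constant $1$. If finite subsystems are solvable, then $1$ is not in the span of the $\lambda$. A linear form that kills this span and sends $1$ to $1$ is a solution.

It therefore suffices to satisfy (a) for finitely many objects $M_1,\dots,M_r$, together with finitely many equations (b) involving only these objects. Put $E=\bigoplus_j\iEnd(M_j)\in\Tc$. Tensor functors preserve internal Homs. Hence $F^0\om(W_0E)$ consists of the tuples of endomorphisms of the $\om(M_j)$ preserving $W$ and $F$. Likewise $F^0\om(\gr_0E)$ consists of the tuples of graded endomorphisms of the $\om^{\gr}(M_j)$ preserving $F$. The projection from the first space to the second is $Y\mapsto\gr Y$.

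The expressions
\[
fY_M-Y_Nf,\qquad Y_{M\otimes N}-Y_M\otimes1-1\otimes Y_N
\]
define morphisms of $\Tc$ from $E$ to $\iHom(M,N)$ and to $\iEnd(M\otimes N)$, where $1$ stands for a coevaluation map. Our chosen equations thus give a single morphism $\partial\colon E\to E'$ in $\Tc$. Applying either $\om$ or $\om^{\gr}$ to $\partial$ yields those equations for that fiber functor. Let $L=\ker\partial$.

For $\om^{\gr}$ there is an evident solution: the operator $e$ that multiplies $\om(\gr_nM_j)$ by $n$. It lies in $F^0\om(\gr_0E)$ and is killed by $\om^{\gr}(\partial)$. As $F^0\om\circ\gr_0$ is exact, $e$ lies in $F^0\om(\gr_0L)$. As $F^0\om$ is exact, the map
\[
F^0\om(W_0L)\longrightarrow F^0\om(\gr_0L)
\]
is surjective. Any preimage of $e$ satisfies (a) and the chosen equations (b).
\end{proof}

\section{Construction of the Crystalline Path and the Period Loop}

\begin{theorem}\label{thm:frob}
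A fiber functor $\om_0$ with a Frobenius structure has exactly one splitting $\scr$ whose graded pieces are $\ph$-stable.
\end{theorem}

\begin{proof}
Fix $M$, and let $f_n$ be the characteristic polynomial of $\Phi$ on $\om_0(\gr_nM)$. The $f_n$ are pairwise coprime, and $\prod_{m\le n}f_m$ is the characteristic polynomial of $\Phi$ on $W_n\om_0(M)$. So the subspaces
\[
\om_0(M)_n=\ker f_n(\Phi)
\]
form a grading that splits $W$. Any $\Phi$-stable complement to $W_{n-1}$ in $W_n$ is killed by $f_n(\Phi)$. Hence this is the only $\Phi$-stable grading of $\om_0(M)$ that splits $W$.

The image of this grading under $\ph$ is again $\Phi$-stable and splits $W$. The same holds for the tensor product grading on $\om_0(M\otimes N)$. By uniqueness, our gradings are $\ph$-stable and compatible with tensor products. Finally, the component $\om_0(M)_m\to\om_0(N)_n$ of a morphism commutes with $\Phi$, so it vanishes for $m\neq n$. This is functoriality.
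\end{proof}

\begin{definition}\label{def:loop}
Suppose that $\om_0$ has a Frobenius structure, that $k'\supseteq k_0$, and that $\om=\om_0\otimes_{k_0}k'$ has a Hodge filtration. Extend the \emph{crystalline path} $\scr$ to $\om$, and choose a Hodge path $\sH$. The \emph{left and right period loops} are the points
\[
\uu^L=\scr\circ(\sH)^{-1},\qquad \uu^R=\sH\circ(\scr)^{-1}
\]
of $U(k')$.
\end{definition}

\section{Localization-Realization Maps in the Axiomatic Setting}

\subsection{Torsors over a ring}\label{ss:torsors}

Let $\pi=\Spec\Ac$ be a prounipotent group in $\Tc$ \emph{of negative weights}, meaning that $W_{-1}\Lie\pi=\Lie\pi$. The exponential identifies $\Ac$ with the symmetric algebra on the ind-object $(\Lie\pi)^\vee$, which has positive weights. So $W_0\Ac=\one$.

We view a $k$-algebra $R$ as an algebra in $\Ind\Tc$ whose underlying object is a sum of copies of $\one$. A \emph{$\pi$-torsor over $R$} is an affine scheme $P=\Spec\Bc$ in $\Tc$, faithfully flat over $R$, with an action of $\pi$ over $R$ for which $P\times\pi\to P\times_RP$ is an isomorphism. The set of isomorphism classes is $H^1(\Tc;\pi)(R)$. Given a fiber functor $\om$ over $k'$, we write
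\[
A=\om(\Ac),\qquad B=\om(\Bc),\qquad R'=\om(R)=R\otimes_kk'.
\]
Then $\om(P)=\Spec B$ is an ordinary $\om(\pi)$-torsor over $R'$. The group $G$ acts on it, by $g(x)=x\circ g^{-1}$ on points.

We use Tannaka duality in the following form \cite[1.12, 1.13, 3.9]{Del90}: the fiber functors of $\Tc$ form an affine gerbe $\mathfrak X$ over $k$, and $\Ind\Tc$ is the category of quasi-coherent sheaves on $\mathfrak X$. A $\pi$-torsor over $R$ is therefore a $\pi$-torsor on $\mathfrak X_R$, which is the description used in \cite{CDC}. If $R$ is a $k'$-algebra, then $\om$ neutralizes $\mathfrak X_R$, that is, $\mathfrak X_R=BG_R$. In that case
\begin{equation}\label{eq:tannaka}
P\longmapsto\Spec(B\otimes_{R'}R)
\end{equation}
is an equivalence from $\pi$-torsors over $R$ to $G_R$-equivariant $\om(\pi)_R$-torsors. Here $R'\to R$ is the multiplication map, through which we also regard $R'$-points as $R$-points.

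\begin{lemma}\label{lem:connected}
For every $\pi$-torsor $\Spec\Bc$ over a $k$-algebra $R$, we have $W_{-1}\Bc=0$ and $W_0\Bc=R$.
\end{lemma}

\begin{proof}
We may check this after applying $\om$. The coaction $\rho\colon B\to B\otimes_{k'}A$ respects $W$. Since $W_{-1}A=0$ and $W_0A=k'$, we get
\begin{equation}\label{eq:coaction}
\rho(W_nB)\subseteq W_nB\otimes1+W_{n-1}B\otimes A .
\end{equation}
In particular $W_{-1}B$ is a representation of the prounipotent group $\om(\pi)$. By faithfully flat descent $B^{\om(\pi)}=R'$, so the invariants of $W_{-1}B$ are $W_{-1}R'=0$. A nonzero representation of a prounipotent group has a nonzero invariant vector, so $W_{-1}B=0$. Now \eqref{eq:coaction} and the counit axiom give $\rho(b)=b\otimes1$ for $b\in W_0B$. Hence $W_0B=R'$.
\end{proof}

\subsection{The vertex of a torsor}\label{ss:vertex}

By Lemma \ref{lem:connected}, a splitting $s$ of $\om$ makes $B$ a graded algebra $\bigoplus_{n\ge0}B_n$ with $B_0=R'$. Projection onto $B_0$ is thus a point
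\[
\gamma_s\in\om(P)(R'),
\]
which we call the \emph{vertex}. Its formation commutes with change of $R$ and with extension of $k'$.

If $\om$ has a Hodge filtration, we let $F^0\om(P)$ be the closed subscheme cut out by $F^1B$. For $P=\pi$ this is the usual subgroup $F^0\om(\pi)=\exp F^0\om(\Lie\pi)$. If $\om_0$ has a Frobenius structure, a point $x\colon\om_0(\Bc)\to R\otimes_kk_0$ is called \emph{$\ph$-fixed} when $x\circ\ph=(1\otimes\sigma)\circ x$.

\begin{lemma}\label{lem:vertex}
Let $P$ be a $\pi$-torsor over a $k$-algebra $R$.
\begin{enumerate}
\item Over any $R'$-algebra, $\gamma_s$ is the unique $\GG_s$-fixed point of $\om(P)$.
\item For any two splittings $s,t$, we have $(ts^{-1})(\gamma_s)=\gamma_t$.
\item The vertex of a Hodge path lies in $F^0\om(P)$. If $x,y$ are points of $F^0\om(P)$ over an $R'$-algebra, then $x^{-1}y$ lies in $F^0\om(\pi)$.
\item The vertex of $\scr$ is the unique $\ph$-fixed point of $\om_0(P)$.
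\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $\GG_s$ preserves the grading and acts trivially on $R'$, so it fixes $\gamma_s$. Conversely, a point fixed by the cocharacter $\GG_m\to\GG_s$ kills $B_n$ for all $n>0$.

(2) The automorphism $ts^{-1}$ of $B$ is the identity on $R'$ and carries the grading given by $s$ to the grading given by $t$.

(3) For a Hodge path, $F^1B$ is graded, and its part of degree $0$ is $F^1R'=0$. So the vertex kills it. For the second assertion we use the difference map $(x,y)\mapsto x^{-1}y$, as in \cite[\S6]{CDC}. It is the composite $P\times_RP\simeq P\times\pi\to\pi$ of morphisms in $\Tc$, so it pulls $F^1A$ back into $F^1(B\otimes_{R'}B)$. By exactness the latter is the image of
\[
F^1(B\otimes_{k'}B)\subseteq F^1B\otimes B+B\otimes F^1B,
\]
on which $(x,y)$ vanishes.

(4) The vertex is $\ph$-fixed because the grading is $\ph$-stable. Conversely, a $\ph$-fixed point $x$ satisfies $x\circ(\Phi-1)=0$. The eigenvalue $1$ occurs on $\om_0(\one)$, hence in no nonzero weight. So $\Phi-1$ is bijective on $\om_0(\Bc)_n$ for $n>0$, and $x$ kills these pieces.
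\end{proof}

\subsection{The abstract maps}\label{ss:beta}

In the situation of Definition \ref{def:loop}, let $P$ be a $\pi$-torsor over a $k'$-algebra $R$. Let $\gamma^{\mathrm{cr}}\in\om(P)(R)$ be the image of the $\ph$-fixed point, and choose $\gamma\in F^0\om(P)(R)$. The left and right localization-realization maps are
\begin{align*}
\beta^L(P)&=F^0\cdot\gamma^{-1}\gamma^{\mathrm{cr}}\in\bigl(F^0\backslash\om(\pi)\bigr)(R),\\
\beta^R(P)&=(\gamma^{\mathrm{cr}})^{-1}\gamma\cdot F^0\in\bigl(\om(\pi)/F^0\bigr)(R).
\end{align*}
They are well defined by parts (3) and (4) of Lemma \ref{lem:vertex}.

\begin{theorem}\label{thm:abstract}
Let $\pi$ be a prounipotent group of negative weights in $\Tc$, and let $\om$ be a fiber functor over $k'$.
\begin{enumerate}
\item For every splitting $s$ of $\om$, the formula $c_{P,s}(u)=\gamma_s^{-1}\,u(\gamma_s)$ defines an isomorphism of functors on $k'$-algebras
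\[
H^1(\Tc;\pi)_{k'}\xrightarrow{\ \sim\ }Z^1(U;\om(\pi))^{\GG_s}.
\]
\item In the situation of Definition \ref{def:loop},
\[
\beta^L(P)=F^0\cdot c_{P,\sH}(\uu^L),\qquad \beta^R(P)=c_{P,\scr}(\uu^R)\cdot F^0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By \eqref{eq:tannaka} and Lemma \ref{lem:vertex}(1), the set $H^1(\Tc;\pi)(R)$ classifies $G_R$-equivariant $\om(\pi)_R$-torsors together with a $\GG_s$-fixed $R$-point $\gamma$. Such pairs correspond to cocycles $c\colon G_R\to\om(\pi)_R$ that are trivial on $\GG_s$. Namely, a pair gives $c(g)=\gamma^{-1}g(\gamma)$, and a cocycle gives the torsor $\om(\pi)_R$ with the action $g*x=c(g)\,g(x)$ and the point $1$.

For $u$ in $U$ and $h$ in $\GG_s$, such a cocycle satisfies $c(uh)=c(u)$ and $c(huh^{-1})=h(c(u))$. So its restriction to $U$ is equivariant and, by \eqref{eq:semidirect}, determines it. Conversely, an equivariant cocycle on $U$ extends to $G$ by $c(uh)=c(u)$. The extension is a cocycle because
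\[
c(uh\,u'h')=c(u\cdot hu'h^{-1})=c(u)\cdot uh\bigl(c(u')\bigr).
\]
All of this is natural in $R$.

(2) By Lemma \ref{lem:vertex}(2), any two splittings $s,t$ satisfy
\begin{equation}\label{eq:key}
c_{P,s}(ts^{-1})=\gamma_s^{-1}\gamma_t .
\end{equation}
By Lemma \ref{lem:vertex}(3) and (4), we may take $\gamma=\gamma_{\sH}$ in \ref{ss:beta}, and $\gamma^{\mathrm{cr}}=\gamma_{\scr}$. Now apply \eqref{eq:key} with $(s,t)=(\sH,\scr)$ and with $(s,t)=(\scr,\sH)$.
\end{proof}

Transporting $c_{P,s}$ along $s^{-1}$ gives the versions of these statements for $\om^{\gr}$ that also appear in \cite[\S6]{CDC}.

\section{Application to the Chabauty--Kim Diagram}

We return to the notation of \ref{ss:setup} and \ref{ss:example}, and put $\om=\om_{\dR}\otimes_KK_\pf$. The graded pieces of $\Lie\Pi$ for the descending central series are quotients of positive tensor powers of $h_1(X)$, whose weights lie in $\{-1,-2\}$. So $\Pi$ has negative weights.

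\subsection{The localization-realization map}\label{ss:locreal}

Let $P=\Spec\Bc$ be a $\Pi$-torsor over a $\Qp$-algebra $R$, and put
\[
R_0=R\otimes_{\Qp}K_0,\qquad R_\pf=R\otimes_{\Qp}K_\pf .
\]
The $p$-adic realization $\Bc_p$ is an algebra over $R\otimes_\Q\Qp$. By definition, $\loc(P)$ is the spectrum of its quotient
\[
C=\Bc_p\otimes_{R\otimes_\Q\Qp}R,
\]
with the action of the decomposition group at $\pf$. Like $\Bc_p$, the algebra $C$ is a union of crystalline representations.

The Bloch--Kato logarithm is defined as in \cite{Kim}, with the left-handed convention of \cite[\S8.3]{CDC}. One takes any $R_\pf$-point $x$ of $\Spec D_{\dR}(C)$ that kills $F^1$, and the unique $\ph$-fixed $R_0$-point $y$ of $\Spec D_{\cris}(C)$. Then
\[
\LocReal(P)=\log_{\mathrm{BK}}(\loc P)=F^0\cdot x^{-1}y\in(F^0\backslash\Pi_{\dR})(R_\pf).
\]

\subsection{Conclusion}

\begin{proof}[Proof of the Main Theorem]
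Theorem \ref{thm:hodge}, applied to $\om_{\dR}$, gives a Hodge path over $K$. Let $\sH$ be any such path. Put $\GG_{\mathrm H}=\GG_{\sH}$ and $c_P=c_{P,\sH}$, and let $\uu_\pf\in U(K_\pf)$ be the left period loop. The decomposition of $G$ is \eqref{eq:semidirect}, and $P\mapsto c_P$ is an isomorphism by Theorem \ref{thm:abstract}(1). In the notation of \ref{ss:locreal}, the remaining assertion says that
\begin{equation}\label{eq:final}
\LocReal(P)=F^0\cdot c_{P\otimes_RR_\pf}(\uu_\pf).
\end{equation}

The algebra $C$ is the quotient of $\Bc_p$ by the images of the Galois-equivariant endomorphisms $a\otimes1-1\otimes a$, for $a\in\Qp$. The functors $D_{\cris}$, $D_{\dR}$ and $F^1D_{\dR}$ are $\Qp$-linear and exact on unions of crystalline representations, and they commute with direct sums. Hence
\[
D_{\cris}(C)=\om_0(\Bc)\otimes_{R\otimes_\Q K_0}R_0,\qquad
D_{\dR}(C)=\om(\Bc)\otimes_{R\otimes_\Q K_\pf}R_\pf,
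\]
where the Frobenius of the first is induced from $\om_0(\Bc)$, and $F^1$ of the second is the image of $F^1\om(\Bc)$. In particular, $\Spec D_{\dR}(C)$ is the torsor attached to $P\otimes_RR_\pf$ by \eqref{eq:tannaka}.

By Lemma \ref{lem:vertex}(3) and (4), we may therefore take for $x$ and $y$ the base changes of $\gamma_{\sH}$ and $\gamma_{\scr}$. Then \eqref{eq:key} gives $x^{-1}y=c_{P\otimes_RR_\pf}(\uu_\pf)$, which proves \eqref{eq:final}.
\end{proof}

The bottom row of \eqref{eq:CK} may thus be replaced by evaluation at $\uu_\pf$. The commutativity of that diagram then reads
\[
\textstyle\int_\pf(z)=F^0\cdot c_{\kappa(z)}(\uu_\pf)\qquad\text{for all }z\in\Xc(\Oc_{K,S}).
\]

\begin{remark}
In \cite[\S1.4]{CDC} the source of $\LocReal$ is written with the larger category $\SM_{K,S}(\Q)$. This gives the same functor. Indeed, let $\Spec\Bc$ be a $\Pi$-torsor over $R$ in the larger category. Apply $\gr$ to the isomorphism $\Bc\otimes_R\Bc\simeq\Bc\otimes\Oc(\Pi)$, and base-change along the algebra map $\gr\Bc\to\gr_0\Bc=R$ provided by Lemma \ref{lem:connected}. The result is $\gr\Bc\simeq R\otimes\gr\Oc(\Pi)$. So the weight-graded pieces of every subobject of $\Bc$ of finite rank lie in the Tannakian category generated by $h_1(J)$, and $\Bc$ is an ind-object of $\SM_{K,S}(\Q,J)$.
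\end{remark}

\end{document}
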